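\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bc}{\mathbf c}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Per}{\operatorname{Per}}

\title[Higher connectivity of isoperiodic sets]{Higher connectivity of isoperiodic sets of meromorphic forms with simple poles}
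\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The marked curves of genus $g\geq 1$ that carry a meromorphic form with $n$ simple poles and prescribed periods form a submanifold of Teichm\"uller space. We prove that it is $(g+n-4)$-connected whenever the period homomorphism is injective. In this range the corresponding isoperiodic leaf has the homotopy and homology groups of the pointed Torelli space. We give a version for every choice of nonzero residues, which is optimal in genus one, and a homological version for arbitrary periods when there are many poles.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

The dynamics of isoperiodic foliations can be studied through the fibers of the period map on a Torelli cover of moduli space. With few exceptions these fibers are connected for holomorphic forms \cite{CDF} and for forms with two simple poles \cite{CD}. For three or more simple poles, Arzhakova, Calsamiglia and Deroin \cite[Theorems 1.3 and 1.4]{ACD} proved connectedness unless the periods lie both on a real line and in the rational span of the peripheral periods. As a consequence, the fundamental group of a leaf surjects onto the stabilizer of its period in the homological mapping class group \cite[Corollary 1.5]{ACD}.

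We show that connectedness is the first case of a theorem of Lefschetz type. For any residues, and for periods outside countably many hyperplanes, the fiber is highly connected already in Teichm\"uller space. The range grows linearly with both the genus and the number of poles, and real and non-real periods are treated together. A second theorem needs no genericity, and applies in particular to the periods left aside in \cite{ACD} when there are enough poles and few resonances.

The geometry of leaves has been described in low complexity in \cite{Mc,FTZ}. Decompositions along a directional foliation were used in \cite{KLS} for real periods and a double pole, and in \cite{CMST} to obtain cell structures in genus zero. As noted in \cite{CMST}, recurrent leaves are an obstacle in positive genus. Our main task is to show that they can be avoided in families of bounded dimension.

\subsection{Statement of results}

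Let $\Sigma$ be a closed oriented surface of genus $g\geq1$, and $R\subset\Sigma$ a set of $n\geq2$ points. Put $H=H_1(\Sigma\setminus R,\Z)$, and let $\Pi\subset H$ be generated by the peripheral classes $\pi_q$, $q\in R$. Let $\cT$ be the Teichm\"uller space of $(\Sigma,R)$. The pointed Torelli group $\cI$ consists of the pure mapping classes acting trivially on $H$, and $\cS=\cT/\cI$.

\begin{definition}
A \emph{period} is a homomorphism $p:H\to\C$ with $p(\pi_q)\neq0$ for all $q\in R$. We denote by $\cX(p)$ the set of marked curves in $\cT$ equipped with a meromorphic form having simple poles at $R$, no other poles, and period homomorphism $p$. We denote by $b=b(p)$ the largest number of blocks in a partition of $R$ such that $\sum p(\pi_q)=0$ on each block.
\end{definition}

A form is determined by its curve and its periods, so $\cX(p)\subset\cT$. It is a complex submanifold of dimension $N=2g-3+n$, and $\cX(p)/\cI$ is the fiber $\Per^{-1}(p)$ of \cite{ACD}. One has $1\leq b\leq n/2$, and $b=1$ for non-resonant residues. As usual, $(-1)$-connected means nonempty.

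\begin{theorem}[General periods, arbitrary residues]\label{t:general}
If $\ker p\subset\Pi$, then $\cX(p)$ is $(g+n-b-3)$-connected. In particular, if $p$ is injective, then $\cX(p)$ is $(g+n-4)$-connected.
\end{theorem}

\begin{theorem}[Arbitrary periods]\label{t:all}
For every period $p$, the reduced homology $\widetilde H_j(\cX(p),\Z)$ vanishes for $j\leq n-g-2b-1$.
\end{theorem}

The hypothesis of Theorem \ref{t:general} is stronger than that of \cite{ACD}. For the periods satisfying it, the theorem gives a new proof of their result, because $g+n-b-3\geq0$ when $n\geq3$.

Let $\Gamma_p$ be the stabilizer of $p$ in the pure mapping class group. When $\cX(p)$ is connected, the isoperiodic leaf of period $p$ in moduli space is the orbifold $L=\cX(p)/\Gamma_p$. If $p$ is injective then $\Gamma_p=\cI$. Since $\cT$ is contractible, Theorem \ref{t:general} gives the following.

\begin{corollary}
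If $\ker p\subset\Pi$ and $g+n-b\geq4$, then $\pi_1^{\rm orb}(L)\to\Gamma_p$ is an isomorphism. If $p$ is injective and $g+n\geq4$, then $H_j(L,\Z)\to H_j(\cI,\Z)$ is bijective for $j\leq g+n-4$ and surjective for $j=g+n-3$.
\end{corollary}

\begin{theorem}[Optimality in genus one]\label{t:sharp}
Let $g=1$.
\begin{enumerate}
\item If $\ker p\subset\Pi$, then $\widetilde H_{n-b-1}(\cX(p),\Z)\neq0$.
\item If $n\geq3$, any peripheral periods with $b=1$ extend to a period $p$ with $\widetilde H_{n-3}(\cX(p),\Z)\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the optimal range for $g\geq2$. For injective $p$ the natural candidate is $N-2=2g+n-5$. Our geometric estimate, Proposition \ref{p:walls}, has exactly the strength that this would require. The loss of $g-1$ occurs in Lemma \ref{l:depth}, and we have not been able to remove it.
\end{remark}

\section{Notations}

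\begin{itemize}
\item A marked form is denoted by $\omega$, and its curve by $C$. The complement of the zeros and poles is $C^*$.
\item A \emph{stratum} is a set of forms whose zeros have prescribed orders. Its number of distinct zeros is $r$, so $r\leq N+1$.
\item Curves and subsurfaces lie in $\Sigma\setminus R$ and are taken up to isotopy. A curve is \emph{separating} if it separates $\Sigma$.
\item For a locally closed subset $A$ of a manifold, $\cd A$ is the largest $j$ such that $H^j_c(A,\cL)\neq0$ for some local system $\cL$ of abelian groups. It is $-\infty$ if there is no such $j$. Thus $\cd[0,1]=0$, $\cd\,(0,1)=1$ and $\cd\,[0,1)=-\infty$.
\end{itemize}

\section{Strategy of the proof}

After a rotation, write $p=u+iv_0$ with $\ker u=\ker p$.

\textbf{Step 1. Free the imaginary parts.} Keeping $u$ fixed and letting the imaginary part vary, we embed $\cX(p)$ in a contractible manifold $\cY$. This is the normalization by real periods used in \cite{GK}.

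\textbf{Step 2. Shear the vertical strips.} Let $U\subset\cY$ be the open set where the vertical leaves joining poles cut all the handles of $\Sigma$. Shearing along these leaves changes the imaginary periods freely. Hence $U$ is homotopy equivalent to $U\cap\cX(p)$, and it remains to show that removing the complement of $U$ has little effect on $\cY$ and on $\cX(p)$.

\textbf{Step 3. Estimate one wall.} The complement of $U$ is covered by walls, on which a given curve is made of vertical saddle connections. A wall can have real codimension one, so general position is not enough. But a wall has a boundary, where a zero crosses the curve. We use this to prove that in a fiber, of real dimension $2N$, every finite intersection of walls has $\cd\leq N$ (Section \ref{s:fences}).

\textbf{Step 4. Assemble the walls.} We partition the complement of $U$ according to the subsurface not reached by the strips. Each piece is an intersection of walls with some deeper pieces removed. A further shear, and an area argument, limit the depth (Section \ref{s:trapped}).

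\section{Preliminary results and objects}

\subsection{Flat geometry}

A form with simple poles makes $C\setminus R$ a complete, locally CAT(0) flat surface. An essential non-peripheral curve has a closed geodesic representative, which is unique unless the representatives fill a flat cylinder \cite{BH}.

A \emph{leaf} is a leaf of the horizontal foliation $\Im\omega=0$, or of the vertical foliation $\Re\omega=0$, on $C^*$. So leaves stop at zeros. A \emph{prong} is a germ of leaf at a zero. In either direction, remove the saddle connections and the leaves joining a zero to a pole. What remains is a finite union of \emph{domains} (see \cite{St} and \cite[Proposition 5.5]{Ta}). Each domain is a cylinder of closed leaves, a strip of leaves joining two poles, or a minimal domain, in which every infinite half-leaf is dense.

Absolute and relative periods are local coordinates on strata \cite{Bo}, and the period map is a submersion \cite[\S6.3]{ACD}. Let $\cZ$ be a stratum of $\cX(p)$, and $\widetilde\cZ$ the universal cover of one of its components. On $\widetilde\cZ$ we number the zeros and choose, continuously, paths from the first zero to the others. The integrals $z_j=x_j+iy_j$ along these paths, with $z_1=0$, define a local biholomorphism $\widetilde\cZ\to\C^{r-1}$.

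\subsection{Moving the zeros horizontally}

The next lemma is well known for holomorphic forms \cite{MW}. It also holds with the two directions exchanged.

\begin{lemma}\label{l:move}
Let $\omega\in\widetilde\cZ$ and $t_1,\dots,t_r\in\R$. Assume that $t_i=t_j$ whenever a horizontal saddle connection joins the zeros $i$ and $j$. Then there is a path $(\omega_\tau)_{0\leq\tau\leq1}$ in $\widetilde\cZ$, starting at $\omega$, along which the horizontal foliation is constant and $z_i-z_j$ increases by $\tau(t_i-t_j)$.
\end{lemma}

\begin{proof}
Consider the graph formed by the zeros and the horizontal saddle connections. On a component $G$ the $t_j$ have a common value $t$. Add to $G$ a long initial segment of every other leaf issuing from its zeros. The resulting compact graphs are disjoint.

On a thin neighborhood of each one, write $\Im\omega=dy$ with $y=0$ on the graph, and put $h=t\chi(y)\psi$. Here $\chi$ is a bump function with small support, equal to $1$ near $0$. The function $\psi$ equals $1$ near $G$ and decreases slowly to $0$ along the added segments. Extend $h$ by zero. If the segments are long enough then $|\partial h/\partial x|<1$. So $\omega_\tau=\omega+\tau\,dh$ defines a translation structure with the required properties.
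\end{proof}

\subsection{Cohomology with compact supports}

We use sheaf cohomology as in \cite{Br}.

\begin{lemma}\label{l:cd}\leavevmode
\begin{enumerate}
\item If $B\subset A$ is closed, then
\begin{align*}
\cd A&\leq\max\big(\cd B,\ \cd(A\setminus B)\big),\\
\cd(A\setminus B)&\leq\max\big(\cd A,\ 1+\cd B\big).
\end{align*}
A bound on $\cd$ passes to disjoint unions and to increasing unions of open sets.
\item If $\widetilde A\to A$ is a surjective covering, then $\cd A\leq\cd\widetilde A$.
\item Let $f:A\to\R^d$ be continuous. Then $\cd A\leq d+\sup_y\cd f^{-1}(y)$. Moreover $\cd A\leq e$ if, for every $j$, the points $y$ with $\cd f^{-1}(y)\geq j$ lie in a countable union of affine subspaces of dimension at most $e-j$.
\item Let $\Delta$ be an unbounded closed convex polyhedron containing no line, or a compact convex polyhedron minus a vertex. Then $\cd(\Delta\times\R^j)=-\infty$.
\end{enumerate}
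\end{lemma}

\begin{proof}
Item (1) follows from the long exact sequence and from compatibility with direct limits.

For (2), let $\rho$ be the covering. The trace $\rho_!\rho^*\cL\to\cL$ is onto, and its kernel is a local system. So $H^j_c(\widetilde A,\rho^*\cL)\to H^j_c(A,\cL)$ is onto for $j=\cd A$.

For (3), use the Leray spectral sequence $H^i_c(\R^d,R^jf_!\cL)$. It suffices to see that $H^i_c(\R^d,\mathcal F)=0$ for $i>k$ when the stalks of $\mathcal F$ vanish off a countable union $E$ of affine subspaces of dimension at most $k$. The sheaf $\mathcal F$ is a direct limit of finite extensions of subquotients generated by one local section. Each such subquotient is extended by zero from a locally closed set contained in $E$. This set has dimension at most $k$, by the countable sum theorem \cite{HW}.

In (4), local systems are constant and the one-point compactification of $\Delta$ is contractible.
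\end{proof}

\begin{lemma}\label{l:remove}
Let $A$ be a closed subset of a manifold $M$, with $\cd A\leq\dim_\R M-k$.
\begin{enumerate}
\item $H_j(M,M\setminus A;\cL)=0$ for $j<k$ and all local systems $\cL$ on $M$.
\item If $A$ lies in a submanifold $M'$ whose components have positive codimension, then $(M,M\setminus A)$ is $(k-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Duality identifies the group in (1) with $H_c^{\dim M-j}(A,\cL\otimes{\rm or}_M)$. Taking group rings of fundamental groups as coefficients, we get (2) for $k\leq2$, without using $M'$. For $k\geq3$, the relative Hurewicz theorem in the universal cover reduces (2) to $2$-connectedness.

Take a $2$-disc in $M$ with boundary off $A$, transverse to $M'$. It only meets components $M''$ of $M'$ of codimension $j\in\{1,2\}$. By (1) applied in $M''$, the pair $(M'',M''\setminus A)$ is $(2-j)$-connected. The preimage of $M''$ in the disc is a $(2-j)$-manifold, so a compactly supported homotopy inside $M''$ moves it off $A$. Using a tubular neighborhood, extend this to a homotopy of the disc that does not change the preimage of $M'$. The new disc misses $A$.
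\end{proof}

\section{Walls in isoperiodic sets}\label{s:fences}

In this section $p$ is any period with $\Re p(\pi_q)\neq0$ for all $q$, and $\cZ$ is a stratum of $\cX(p)$ with $r$ zeros.

\begin{definition}
Let $c$ be an essential simple closed curve with $\Re p(c)=0$. The \emph{wall} $W_c$ is the set of forms on which $c$ is homotopic to a closed path of vertical saddle connections. For a finite set $\bc$ of such curves, $W_\bc=\bigcap_{c\in\bc}W_c$.
\end{definition}

A path of vertical saddle connections without backtracking is a geodesic. So $\omega\in W_c$ if and only if the geodesic representatives of $c$ are vertical.

\begin{proposition}\label{p:walls}
If $\bc$ is nonempty, then $\cd(W_\bc\cap\cZ)\leq r-1$.
\end{proposition}

We prove a more general statement that is suited to induction.

\subsection{Fenced sets}

Partition the zeros into $s$ \emph{groups}. A \emph{slice} is a subset of $\widetilde\cZ$ obtained by fixing $z_i-z_j$ for all $i,j$ in the same group. Choose a zero in each group $P$, and call its coordinate $z_P=x_P+iy_P$. Subtracting one of these coordinates from the others gives a local biholomorphism $x+iy$ from the slice to $\C^{s-1}$.

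A horizontal or vertical path is \emph{straight} if, at each zero in its interior, it makes an angle $\pi$ on one side. We call this side the \emph{flat side} at that zero. A \emph{fence} is a straight path of one of three kinds:
\begin{itemize}
\item a segment whose ends are zeros of the same group;
\item a ray from a zero to a pole;
\item a vertical closed loop, taken up to parallel translation.
\end{itemize}
A segment or a ray belongs to the group of the zeros at its ends.

A fence \emph{persists} at a nearby point of the slice if that form has a straight path close to it, with the same direction and the same ends. A segment or a ray persists exactly when no zero in its interior has moved toward its flat side, relative to the group of the fence. A loop persists when this holds after a small translation of the loop. So persistence is given by finitely many linear inequalities. They involve $x$ for a vertical fence and $y$ for a horizontal one.

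\begin{definition}
A \emph{fenced set} is a closed subset $Q$ of a slice, with a nonempty finite family of fences on each $\omega\in Q$, subject to the following condition. Near each $\omega\in Q$, the set $Q$ consists of the forms at which all the fences of $\omega$ persist, and the fences of these forms are the persisting ones.
\end{definition}

A fenced set is locally convex in the coordinates $(x,y)$. So it is the topological disjoint union of its components.

\begin{proposition}\label{p:fenced}
A fenced set with $s$ groups satisfies $\cd Q\leq s-1$.
\end{proposition}

\subsection{Zeros that see a fence}

Let $\gamma$ be a vertical fence of $\omega\in Q$. Slide it horizontally off each interior zero, a little way into the flat side. Let $D_\gamma\subset C^*$ be the union of the horizontal leaves that meet the resulting transversal. It is open and contains the regular points of $\gamma$.

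A \emph{sighting} is a pair consisting of a vertical fence $\gamma$ and a horizontal prong contained in $D_\gamma$. We say that the zero of this prong \emph{sees} $\gamma$. The \emph{length} of the sighting is the distance along the leaf from the zero to its first crossing of $\gamma$. A zero in the interior of $\gamma$ sees it with length $0$. A loop is seen from both sides: it is not peripheral, so its parallel translates fill a compact cylinder, possibly of width zero, with a zero on each boundary.

The \emph{constraints} of $\omega$ are the following nonnegative numbers:
\begin{itemize}
\item the length of each sighting of a segment or a ray;
\item the sum of the lengths of two sightings of a loop from opposite sides.
\end{itemize}
In the first case the constraint \emph{links} the group of the zero to the group of the fence. In the second case it links the groups of the two zeros. Merging linked groups gives a coarser partition of the zeros into \emph{classes}. All the zeros that see $\gamma$, and those at its ends, lie in one class, which we call the class of $\gamma$.

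We will use three properties.
\begin{enumerate}
\item[(S1)] Sightings survive small deformations in $Q$. A constraint linking $P$ to $P'$ varies as $\pm(x_P-x_{P'})$ plus a constant.
\item[(S2)] A form near $\omega$ with the same $y$ lies in $Q$ if and only if these affine functions are nonnegative there.
\item[(S3)] The sightings are constant along a path in $Q$ given by Lemma \ref{l:move}.
\end{enumerate}
Property (S1) holds because a transverse crossing is stable. Property (S2) holds because the constraints vanishing at $\omega$ are the persistence conditions for vertical fences. In (S3) the horizontal foliation is fixed and the transversals slide along its leaves.

\subsection{Adding horizontal fences}

A fence cannot end inside a horizontal domain. So if $\gamma$ meets a cylinder or a strip, it crosses all its leaves. The same is true of a minimal domain, by density. Hence $D_\gamma$ is a union of domains and of finitely many leaves between them. Its completion $\widehat D_\gamma$, for the path metric, is a flat surface with horizontal boundary. A boundary point of angle greater than $\pi$ is a zero that sees $\gamma$.

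Start at a boundary point of angle $\pi$, and follow the straight horizontal path whose flat side is in $D_\gamma$. In at least one direction it reaches $\gamma$. This is clear if the adjacent domain is a cylinder or a strip. If the domain is minimal, the path cannot close up, so it ends with a dense half-leaf. Therefore:
\begin{enumerate}
\item[$(*)$] Each boundary point of angle $\pi$ lies on a horizontal side of a thin rectangle immersed in $\widehat D_\gamma$, with a vertical side on $\gamma$.
\end{enumerate}

It follows that every boundary component contains a zero in the class of $\gamma$. Indeed, if all its angles are $\pi$, the path above stays in the boundary. It then meets $\gamma$ at a zero, since the regular points of $\gamma$ lie in $D_\gamma$.

Cut the boundary of $\widehat D_\gamma$ at all the zeros in the class of $\gamma$. The pieces are straight segments and rays, with their flat sides in $D_\gamma$. We call them the \emph{new fences} of $\gamma$. They are fences for the partition into classes.

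\begin{lemma}\label{l:new}
Let $Q$ be a connected fenced set.
\begin{enumerate}
\item Let $Y\subset Q$ be the set of forms with a given number of sightings and a given partition into classes. Intersect $Y$ with a slice for that partition. Each component of the intersection, with the old and the new fences, is a fenced set.
\item Let $Q_1\subset Q$ be the set of forms on which no two distinct groups are linked. Then $Q_1$ is closed and locally connected. Each of its components, with the old and the new fences, is a fenced set.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\omega\in Q$, and a nearby $\omega'\in Q$ in the same slice for the classes of $\omega$. Fix a vertical fence $\gamma$. The form $\omega'$ is obtained by modifying $\omega$ in small discs around the zeros outside the class of $\gamma$. These discs meet $\widehat D_\gamma$ in half-discs along the new fences.

If the new fences of $\gamma$ persist, then $\widehat D_\gamma$ is reproduced isometrically in $\omega'$. So $\gamma$ has the same sightings and the same new fences.

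If one of them does not persist, some zero has moved into a rectangle given by $(*)$. Among the zeros on that side of the rectangle that moved inward, take the one closest to $\gamma$. It is outside the class of $\gamma$ at $\omega$, and it sees $\gamma$ at $\omega'$. This is an additional sighting, and it links two distinct groups.

With (S1), this proves the local condition in both (1) and (2). Property (S1) also shows that $Q_1$ is closed.

It remains to see that a component in (1) is closed in $Q$. Along it, each $\widehat D_\gamma$ has a constant isometry type. So the segments realizing the sightings have fixed lengths, and their interiors have zero-free neighborhoods of fixed shape. At a limit point they converge to sightings, and by (S1) there are no others. The limit point is therefore in $Y$, and so in the component.
\end{proof}

\subsection{Proof of Proposition \ref{p:fenced}}

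We argue by induction on $s$. If $s=1$ the slice is discrete. Let $s\geq2$, and assume that $Q$ is connected.

\textit{Step 1: complete horizontal directions.} Let $\Lambda\subset\R$ be the $\Q$-span of $\Im p(H)$ and of the constants $y_i-y_j$, for $i,j$ in the same group. It is countable. For $\eta\in\R^d$ put
\[
T(\eta)=\big\{(\phi(\eta_1),\dots,\phi(\eta_d))\ :\ \phi:\R/\Lambda\to\R\text{ is $\Q$-linear}\big\}.
\]
This is a real vector space whose dimension is the $\Q$-rank of the $\eta_j$ in $\R/\Lambda$. So the vectors $\eta$ with $\dim T(\eta)\leq k$ lie in a countable union of affine subspaces of dimension at most $k$. A linear map $\ell$ with integer coefficients sends $T(\eta)$ onto $T(\ell\eta)$.

If a horizontal saddle connection joins the groups $P$ and $P'$, then $y_P-y_{P'}\in\Lambda$. Hence Lemma \ref{l:move} allows every displacement of $x$ by a vector of $T(y)$. Call \emph{orbit} a component of the subset of the slice where $y$ is fixed and $x$ is fixed modulo $T(y)$. Since all straight segments lift, $x$ maps an orbit homeomorphically onto a coset of $T(y)$.

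By (S3), the sightings are constant on each component of the intersection of $Q$ with an orbit. Such a component is closed. By (S2) it is open in the convex polyhedron where its constraints are nonnegative. So it equals this polyhedron.

\textit{Step 2: $\cd(Q\setminus Q_1)\leq s-1$.} The number of sightings is bounded and lower semicontinuous. Where it is constant, the classes are locally constant. By Lemma \ref{l:cd}(1) it suffices to treat a set $Y$ as in Lemma \ref{l:new}(1), with $s'<s$ classes.

Put $d=s-s'$. Let $f:Y\to\C^d$ record the relative positions of the groups inside each class. By Lemma \ref{l:new} and induction, the fibers of $f$ have $\cd\leq s'-1$.

Fix $\eta\in\R^d$ and a coset $E\subset\R^d$ of $T(\eta)$, and let $Y'=f^{-1}(E+i\eta)$. We claim that
\begin{equation}\label{eq:coset}
\cd Y'\leq s'-1 .
\end{equation}
By (S1), the constraints are affine functions of $\Re f$ with locally constant coefficients. Splitting $Y'$ into open and closed parts, we may assume that their nonnegativity defines a fixed polyhedron $\Delta\subset E$. The links connect each class, so the linear parts of the constraints span the dual of $\R^d$. Hence $\Delta$ contains no line.

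If $\Delta$ is compact, choose a vertex $a$ and put $Y''=Y'\cap f^{-1}(a+i\eta)$ and $\Delta'=\Delta\setminus\{a\}$. Otherwise put $Y''=\emptyset$ and $\Delta'=\Delta$. In both cases $\cd Y''\leq s'-1$.

An orbit meeting $Y'$ maps affinely onto $E$. By Step 1, it meets $Y'\setminus Y''$ in a disjoint union of copies of $\Delta'\times\R^j$ for some $j$. These have $\cd=-\infty$, by Lemma \ref{l:cd}(4). Apply Lemma \ref{l:cd}(3) to the map $x\bmod T(y)$ for each fixed $y$, and then to the map $y$. We get $\cd(Y'\setminus Y'')=-\infty$, which proves \eqref{eq:coset}.

Fibering over $\R^d/T(\eta)$, we deduce
\[
\cd\big((\Im f)^{-1}(\eta)\big)\leq d-\dim T(\eta)+s'-1=s-1-\dim T(\eta).
\]
The second part of Lemma \ref{l:cd}(3) now gives $\cd Y\leq s-1$.

\textit{Step 3: exhaustion.} By Lemma \ref{l:new}(2), the components of $Q_1$ are fenced sets with the same groups. Apply the same construction to them with the two directions exchanged, and keep alternating. This gives closed sets $Q\supset Q_1\supset Q_2\supset\cdots$ with $\cd(Q\setminus Q_k)\leq s-1$. It remains to show that their intersection is empty.

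Suppose that $\omega$ lies in every $Q_k$. Start with one of its fences, and consider all the fences $\gamma$ obtained from it by repeatedly taking new fences. The zeros at their ends, and the zeros that see them, lie in a single group $P$.

Only finitely many different sets $D_\gamma$ occur, since each is a union of domains and singular leaves of one of the two foliations. Their union is open in $C^*$. It is also closed: the frontier of $D_\gamma$ is covered by new fences $\gamma'$, whose regular points lie in $D_{\gamma'}$. So the union is $C^*$.

Every zero is therefore in the closure of some $D_\gamma$. It either sees $\gamma$ or lies on a new fence $\gamma'$. In the second case it is an end of $\gamma'$ or sees $\gamma'$. So every zero belongs to $P$, contradicting $s\geq2$. \qed

\subsection{Proof of Proposition \ref{p:walls}}

Let $\omega\in W_c$. A \emph{corner} of the geodesic representing $c$ is a passage through a zero with both angles greater than $\pi$. If there are corners, the geodesic is unique, and they cut it into straight vertical segments, which we call its \emph{sides}. Otherwise it is a straight vertical loop.

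\begin{lemma}\label{l:local}
Consider forms in one stratum whose periods have real part $\Re p$. Among them $W_c$ is closed. A form near $\omega\in W_c$ belongs to $W_c$ if and only if the sides, or the loop, remain straight and vertical. In that case it has the same corners.
\end{lemma}

\begin{proof}
Nearby flat metrics in a stratum are bi-Lipschitz close. So their geodesics in the class of $c$ are close to geodesics of the limit metric. Closedness follows.

A geodesic close to that of $\omega$ still passes through each corner with both angles greater than $\pi$. It either misses any other zero on the old geodesic, or passes through it with one angle close to $\pi$. If it is vertical, this angle equals $\pi$. This gives the direct implication. Conversely, the deformed sides or loop give a vertical representative of $c$.
\end{proof}

By Lemma \ref{l:cd}(2), we may work with the preimage of $W_\bc$ in $\widetilde\cZ$. It is locally convex, by Lemma \ref{l:local}, so it suffices to treat one component.

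Form the groups by joining the two ends of each side, for all $c\in\bc$. Let $s$ be their number. Inside a group, the differences $x_i-x_j$ are constant on the component, because the sides are vertical. The differences $y_i-y_j$ inside groups define a map to $\R^{r-s}$. By Lemma \ref{l:local}, its fibers are fenced sets, with the sides and loops as fences. Proposition \ref{p:fenced} gives the bound $(r-s)+(s-1)=r-1$. \qed

\section{Trapped subsurfaces}\label{s:trapped}

Now let $p$ be the period of Theorem \ref{t:general} or \ref{t:all}. Multiplying all forms by a unit complex number outside a countable set, we may assume that $u=\Re p$ has the same kernel as $p$. Put
\[
\cV=\{v\in\operatorname{Hom}(H,\R): v=0\text{ on }\Pi\cap\ker u\},\qquad
\cY=\bigcup_{v\in\cV}\cX(u+iv),
\]
where the union is taken in the space of marked forms. Then $\cY$ is a manifold of real dimension $2N+\dim\cV$ containing $\cX(p)$.

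On a compact curve, the real parts of the periods of a holomorphic form can be prescribed uniquely. So a form in $\cY$ is determined by its marked curve and by $v|_\Pi$, and both can be chosen freely. Hence
\[
\cY\simeq\cT\times\operatorname{Hom}\big(\Pi/(\Pi\cap\ker u),\R\big)
\]
is contractible.

\subsection{The subsurface missed by the vertical strips}

For $\omega\in\cY$, each pole is a source or a sink of the vertical foliation. Choose one leaf in each vertical strip. These leaves form a system $\sigma(\omega)$ of disjoint arcs between poles. No two are isotopic, since a disc bounded by two leaves contains no zero.

For an isotopy class of arcs $a$, let $w_a(\omega)$ be the width of the corresponding strip, or $0$ if there is none. A compact interval of leaves in a strip survives small deformations, so $w_a$ is lower semicontinuous. The sum $\sum_aw_a=\frac12\sum_q|u(\pi_q)|$ is constant, so each $w_a$ is continuous.

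Let $G(\omega)$ be the graph of zeros and vertical saddle connections. Let $K(\omega)$ be its union with the vertical cylinders and minimal domains. The complement of $\sigma(\omega)$ in $C\setminus R$ is an open regular neighborhood of the compact set $K(\omega)$.

\begin{definition}
Take a compact regular neighborhood of $K(\omega)$. The \emph{trapped subsurface} $S(\omega)$ is the union of its components that contain a nonseparating curve. We put $\cY_S=\{\omega\in\cY:S(\omega)=S\}$ and $U=\cY_\emptyset$. We denote by $\zeta(S)$ the largest number of disjoint, essential, pairwise non-isotopic curves in $S$, boundary curves included.
\end{definition}

\begin{lemma}\label{l:trapped}
Let $S$ and $S'$ be nonempty trapped subsurfaces.
\begin{enumerate}
\item $\cY_S\subset W_{\partial S}$. The complement $\Sigma\setminus S$ has at most $b$ components, and each contains a pole.
\item If $\omega\in W_{\partial S}\cap\cY$, then $S\subset S(\omega)$.
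\item For any $\omega\in\cY$ and all $\omega'\in\cY$ close to it, $S(\omega')\subset S(\omega)$.
\item $1\leq\zeta(S)\leq3g-3+2b$. If $S\subsetneq S'$, then $\zeta(S)<\zeta(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every point outside $K(\omega)$ is joined to a pole by a vertical leaf. So every component of $\Sigma\setminus S$ contains a pole, and the curves of $\partial S$ are essential. They are homotopic into $G(\omega)$, so $u$ vanishes on them. Hence the peripheral periods in each component of $\Sigma\setminus S$ sum to zero.

(2) The arcs of $\sigma(\omega)$ miss $G(\omega)$, so they can be isotoped off $\partial S$. They end at poles, so they then miss $S$.

(3) This follows from $\sigma(\omega)\subset\sigma(\omega')$.

(4) In each component of $\Sigma\setminus S$, remove a disc containing all its poles. Then $S$ lies in a surface of genus $g$ with at most $b$ boundary components, which gives the upper bound.

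Suppose $S\subset S'$ and $\zeta(S)=\zeta(S')$. Then every curve of $\partial S'$ is parallel to a curve of $\partial S$. The annulus between them has no pole, so it lies in $S'$ by (1). Also by (1), every component of $S'\setminus S$ meets $\partial S'$. So $S'$ is $S$ with collars attached.
\end{proof}

In particular, $\zeta(S(\omega))$ is upper semicontinuous, and each of its level sets is a topological disjoint union of sets $\cY_S$.

\subsection{Changing the imaginary periods}

For holomorphic forms, the imaginary periods compatible with a given vertical foliation are restricted by its invariant measures \cite{MW}. Strips joining poles impose no such restriction. Let $\cV_S\subset\cV$ be the subspace of classes vanishing on $H_1(S)$.

\begin{lemma}\label{l:shear}
For each trapped subsurface $S$, possibly empty, there is a continuous action of $\cV_S$ on $\cY_S$ that preserves the orders of the zeros. The element $v$ adds $iv$ to the period.
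\end{lemma}

\begin{proof}
Shearing the strip $a$ by $t$ means replacing $\omega$ by $\omega+it\,\Re\omega/w_a$ in that strip. Shears commute. They preserve the vertical measured foliation, and hence $S(\omega)$, the widths and the orders of the zeros. They add $it\,a^*$ to the period, where $a^*$ is the signed intersection with $a$.

Let $\omega\in\cY_S$. The classes $a^*$, for $a\in\sigma(\omega)$, span the classes vanishing on the complement of $\sigma(\omega)$. A component of this complement that is not part of $S$ is planar, and its boundary curves lie in $\Pi\cap\ker u$. So the span contains $\cV_S$.

For each system $\sigma$ occurring in $\cY_S$, choose linear forms $t_{\sigma,a}$ on $\cV_S$ with $v=\sum_{a\in\sigma}t_{\sigma,a}(v)\,a^*$. Set $t_{\sigma,a}=0$ for $a\notin\sigma$. The image of $\cY_S$ under $(w_a)_a$ lies in a countable product of lines, so it is metrizable. It is covered by the open sets $\{w_a>0\text{ for all }a\in\sigma\}$. Pull back a subordinate locally finite partition of unity, to get functions $\chi_\sigma$ invariant under shears. Let $v$ act by shearing each strip $a$ by $\sum_\sigma\chi_\sigma(\omega)\,t_{\sigma,a}(v)$.
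\end{proof}

For $S=\emptyset$ we obtain a homeomorphism
\begin{equation}\label{eq:product}
U\simeq\big(U\cap\cX(p)\big)\times\cV .
\end{equation}

If $\ker u\subset\Pi$, the boundary curves of every trapped subsurface are separating, and its components have positive genus. By the genus of a subsurface we mean the sum of the genera of its components.

\begin{lemma}\label{l:area}
Assume $\ker u\subset\Pi$. Let $S$ be a nonempty trapped subsurface, and let $v\in\cV$ vanish on the homology of $\Sigma\setminus(S\cup R)$. Then for every $\omega\in W_{\partial S}\cap\cX(u+iv)$, the subsurfaces $S(\omega)$ and $S$ have the same genus.
\end{lemma}

\begin{proof}
We know that $S\subset S(\omega)$. Suppose that the genera differ. All boundary curves are separating, so some component $F$ of $S(\omega)\setminus S$ has positive genus.

Let $\mathcal N$ be a thin regular neighborhood of $G(\omega)$. It is incompressible, because reduced paths in $G(\omega)$ are geodesics. The curves of $\partial F$ are homotopic into $\mathcal N$, so after an isotopy they lie in $\mathcal N$.

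The class $u$ vanishes on $H_1(\mathcal N)$ but not on $H_1(F)$. Hence $F$ contains a component of $C\setminus\mathcal N$. This component has no pole, so it corresponds to a vertical cylinder or minimal domain $D$. As $v$ vanishes on $H_1(F)$, we have $\Im\omega=dh$ on $D$. The boundary of $D$ is vertical, so
\[
\operatorname{Area}(D)=\int_D\Re\omega\wedge dh=-\int_{\partial D}h\,\Re\omega=0 .
\]
This is a contradiction.
\end{proof}

\subsection{Forms with a given trapped subsurface}

\begin{lemma}\label{l:depth}
Let $\cZ$ be a stratum of $\cX(u+iv)$ with $v\in\cV$. Let $S$ be a nonempty trapped subsurface, and $\bc\supset\partial S$ a finite set of essential curves in $\ker u$. Suppose that every chain
\[
S\subsetneq S(\omega_1)\subsetneq\dots\subsetneq S(\omega_k),\qquad \omega_j\in W_\bc\cap\cZ,
\]
has $k\leq\delta$. Then $\cd(W_\bc\cap\cZ\cap\cY_S)\leq N+\delta$.
\end{lemma}

\begin{proof}
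We use induction on $\delta$. By Lemma \ref{l:trapped}, the set in question is the complement in $W_\bc\cap\cZ$ of the closed set $B$ where $\zeta(S(\omega))>\zeta(S)$. If $\delta=0$ then $B$ is empty, and Proposition \ref{p:walls} applies.

Otherwise, the level sets of $\zeta$ in $B$ are disjoint unions of sets $W_{\bc\cup\partial S'}\cap\cZ\cap\cY_{S'}$ with $S'\supsetneq S$. The nonempty ones satisfy the hypothesis with $\delta-1$. So $\cd B\leq N+\delta-1$. We conclude by Proposition \ref{p:walls} and Lemma \ref{l:cd}(1).
\end{proof}

\begin{proposition}\label{p:pieces}
Put $\delta=g+b-2$ if $\ker u\subset\Pi$, and $\delta=3g+2b-4$ otherwise. Let $v\in\cV$, let $\cZ$ be a stratum of $\cX(u+iv)$, and let $S$ be a nonempty trapped subsurface. Then $\cd(\cZ\cap\cY_S)\leq N+\delta$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:depth} with $\bc=\partial S$. In all cases, Lemma \ref{l:trapped}(4) bounds the length of chains by $3g+2b-4$.

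Assume $\ker u\subset\Pi$. The curves of $\partial S$ are separating, and $v$ vanishes on them. So there is a class $v'\in\cV$ that equals $v$ on $S$ and vanishes on its complement. By Lemma \ref{l:shear}, replacing $v$ by $v'$ does not change $\cZ\cap\cY_S$ up to homeomorphism. By Lemma \ref{l:area}, all members of a chain then have the same genus $g'\leq g$.

Let $S'$ be a member of a chain, with $k$ components and $l$ complementary components. The dual graph of $\partial S'$ is a tree, so $S'$ has $k+l-1$ boundary curves. Since $1\leq k\leq g'$ and $1\leq l\leq b$,
\[
g'\ \leq\ -\chi(S')=2g'-k+l-1\ \leq\ 2g'+b-2 .
\]
The number $-\chi$ increases at each step $S'\subsetneq S''$ of the chain. Otherwise all the components of $S''\setminus S'$ would be annuli. Each of them meets $\partial S''$, and none is a component of $S''$, so they would all be collars. Thus chains have length at most $g'+b-2$.
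\end{proof}

\section{Proof of Theorems \ref{t:general} and \ref{t:all}}

Let $\delta$ be as in Proposition \ref{p:pieces}, and put $k=N-\delta$. Then $k=g+n-b-1$ if $\ker p\subset\Pi$, and $k\geq n-g-2b+1$ in all cases.

Let $M$ be either $\cY$ or $\cX(p)$. Partition $M\setminus U$ into finitely many pieces, according to $\zeta(S(\omega))$ and to the number $r$ of zeros. Order the pieces by decreasing $\zeta$, and then by increasing $r$. Every initial union is closed in $M$. So we can remove the pieces one at a time, each being closed in the manifold that remains.

A piece $A$ is a disjoint union of intersections of a stratum with a set $\cY_S$. Proposition \ref{p:pieces} gives
\[
\cd A\leq\dim_\R M-k .
\]
For $M=\cY$, we also use Lemma \ref{l:cd}(3) for the projection to $\cV$.

\subsection{Arbitrary periods}

By Lemma \ref{l:remove}(1), $H_j(M,M\cap U;\Z)=0$ for $j<k$. Since $\cY$ is contractible, $\widetilde H_j(U,\Z)=0$ for $j\leq k-2$. By \eqref{eq:product} the same holds for $U\cap\cX(p)$, and therefore for $\cX(p)$. This proves Theorem \ref{t:all}. \qed

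\subsection{General periods}

Assume $\ker p\subset\Pi$. We check that each piece $A$ lies in a submanifold of $M$ of positive codimension. If $r<N+1$, we take the union of the strata with $r$ zeros.

Let $r=N+1$, consider $A\cap\cY_S$, and fix a curve $c\subset\partial S$. For a form in $\cY$, a closed curve whose period has zero real part has zero period. So the geodesic representing $c$ is not a straight loop, and each of its sides joins two distinct zeros.

Requiring the periods of the sides to be purely imaginary therefore defines a germ of submanifold of $M$ of positive codimension. By Lemma \ref{l:local}, these germs contain $A\cap\cY_S$ and agree at nearby points of it. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[II.3.3.1]{Go}. Hence the germs glue to a submanifold containing $A$.

By Lemma \ref{l:remove}(2), the pairs $(\cY,U)$ and $(\cX(p),\cX(p)\cap U)$ are $(k-1)$-connected. The first pair shows that $U$ is $(k-2)$-connected. By \eqref{eq:product} so is $\cX(p)\cap U$, and by the second pair so is $\cX(p)$. Since $k-2=g+n-b-3$, this proves Theorem \ref{t:general}. \qed

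\section{Elliptic differentials: proof of Theorem \ref{t:sharp}}

Let $g=1$, and let $\alpha_1,\dots,\alpha_n$ be the peripheral periods. By duality, a marking of $H$ is the same as a marking of $H_1(\Sigma,R;\Z)$. Integrating the normalized holomorphic form $dz$ then identifies
\[
\cS=\big\{(\tau,\zeta_1,\dots,\zeta_n)\in\mathbb H\times(\C^n/\C)\ :\ \zeta_j-\zeta_{j'}\notin\Z+\tau\Z\ \text{ for }j\neq j'\big\},
\]
where the $\zeta_j$ are the positions of the poles. Integrating $z\,\omega$ around a fundamental domain shows that on $\Per^{-1}(p)$
\[
\sum_j\alpha_j\zeta_j=B-\tau A .
\]
Here $A$ and $B$ are the values of $p$ on two fixed classes lifting a basis of $H_1(\Sigma,\Z)$.

We use the following consequence of the spectral sequence of the covering $\cX(p)\to\Per^{-1}(p)$. If $\widetilde H_j(\cX(p),\Z)=0$ for all $j<m$, then $H_m(\Per^{-1}(p),\Z)\to H_m(\cS,\Z)$ is onto.

\textit{Proof of (1).} Replacing $\zeta_1$ by $\zeta_1+k+l\tau$, with $k,l\in\Z$, replaces $(A,B)$ by $(A-l\alpha_1,B+k\alpha_1)$. In this way we can arrange that $\Im(\overline AB)\leq0$. Indeed, either varying one of $k$ and $l$ changes this quantity linearly with nonzero slope, or $A,B\in\R\alpha_1$ and it is zero. Also $A\neq0$, since $\ker p\subset\Pi$. So $B-\tau A$ does not vanish on $\mathbb H$.

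Partition the poles into $b$ blocks with zero sum, and choose a base index in each block. For each of the other $n-b$ indices $j$, let $j_0$ be the base index of its block, and put
\[
\lambda_j=\frac{\zeta_j-\zeta_{j_0}}{B-\tau A}.
\]
These holomorphic functions do not vanish on $\cS$, and they satisfy $\sum\alpha_j\lambda_j=1$ on $\Per^{-1}(p)$. So the closed form $\bigwedge_j d\lambda_j/\lambda_j$, of degree $n-b$, restricts to zero on $\Per^{-1}(p)$.

Now fix $\tau$ and the base points, and let the other $\zeta_j$ run over small circles of distinct radii around their base points. This gives a torus in $\cS$ on which the form has integral $\pm(2\pi i)^{n-b}$. Hence the map on $H_{n-b}$ is not onto, and $\cX(p)$ has nonzero reduced homology in some degree at most $n-b-1$. By Theorem \ref{t:general}, that degree is $n-b-1$.

\textit{Proof of (2).} Extend the peripheral periods by $A=B=0$. For $j\geq3$ put $\lambda_j=(\zeta_j-\zeta_1)/(\zeta_2-\zeta_1)$. On $\Per^{-1}(p)$ we have $\alpha_2+\sum_{j\geq3}\alpha_j\lambda_j=0$. The same argument shows that the map on $H_{n-2}$ is not onto. By Theorem \ref{t:all}, the reduced homology of $\cX(p)$ vanishes up to degree $n-4$. So it is nonzero in degree $n-3$. \qed

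\end{document}
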